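\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\sH{{\mathfrak H}}
\def\dC{{\mathbb C}}
\def\dN{{\mathbb N}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cX{{\mathcal X}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\RE}{Re}
\newcommand\I{{\rm i}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[One construction for all domain intersections]
{One construction for all domain intersections $\dom T\cap\dom T^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arlinski\u{\i} and Tretter proved that $\dom T\cap\dom T^*$ can show each of
seven kinds of behaviour, from $\dom T\cap\dom T^*=\{0\}$ to
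$\dom T=\dom T^*$, within each of three classes of operators: maximal
sectorial, maximal accretive but not sectorial, and with numerical range $\dC$
and non-empty resolvent set. Apart from one subcase, the resolvent can be
compact. We give a short elementary proof in which all $21$ combinations come
from one formula: $T$ is a diagonal matrix with given vectors added to a sparse
set of columns. The diagonal determines the class and the vectors determine the
intersection. The same formula also identifies all subspaces that occur as
$\dom T\cap\dom T^*$.
\end{abstract}

\maketitle

\section{Introduction}

The domains of two selfadjoint operators need not share a non-zero vector. This
was discovered by von Neumann \cite[Satz 18]{vN}; see \cite[Thm.~3.6]{FW} for
Dixmier's proof and \cite{Kos,Mor} for explicit pairs and their use in
counter-examples. In the opposite direction, Kato \cite[Thm.~5.1]{K62} showed
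that if $T$ is the square root of a maximal accretive operator, then
\[
   \cX(T):=\dom T\cap\dom T^*
\]
is a core of $T$ and $T^*$. One may therefore ask: \emph{how far does the
numerical range $W(T)$ restrict $\cX(T)$?}

Arlinski\u{\i} and Tretter \cite{AT} answered this question for the three
classes

\smallskip
\begin{tabular}{rl}
(I)   & $T$ is maximal sectorial,\\
(II)  & $T$ is maximal accretive and not sectorial,\\
(III) & $W(T)=\dC$ and $\rho(T)\neq\emptyset$,
\end{tabular}
\smallskip

\noindent and the seven cases

\smallskip
\begin{tabular}{rl}
(1) & $\cX(T)=\{0\}$,\\
(2) & $\dim\cX(T)=n$ for a given $n\in\dN$,\\
(3) & $\dim\cX(T)=\codim\cX(T)=\infty$,\\
(4) & $\codim\cX(T)=n$ for a given $n\in\dN$,\\
(5) & $\dom T\nsubseteq\dom T^*$, and $\cX(T)$ is dense but a core of neither
      $T$ nor $T^*$,\\
(6) & $\dom T\nsubseteq\dom T^*$, and $\cX(T)$ is a core of both $T$ and
      $T^*$,\\
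(7) & $\dom T=\dom T^*$ and $T$ is not normal.
\end{tabular}
\smallskip

\noindent Their main result, formulated in the abstract and introduction of
\cite{AT}, is contained in the following theorem.

\begin{theorem}\label{main}
Let $\sH$ be a separable infinite dimensional complex Hilbert space. For each
class {\rm (I)--(III)} and each case {\rm (1)--(7)} there is a closed densely
defined operator $T$ in $\sH$ of that class which realizes that case. It can be
chosen with $0\in\rho(T)$, and with or without compact resolvent. In case
{\rm (3)} one can also arrange that $\cX(T)$ is closed; in this subcase a
compact resolvent is impossible.
\end{theorem}

The proof in \cite{AT}, which is the only one we know of, goes through a series
of different constructions. It draws on von Neumann's theorem, sectorial forms,
Stenger's lemma, maximal accretive extensions of symmetric operators, rigged
Hilbert spaces and Kato's theorem quoted above, and it needs further results to
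pass from one class to another. Case (7) was later studied in more depth in
\cite{AT23}.

In this paper we prove Theorem \ref{main} with the Cauchy--Schwarz inequality,
the Neumann series and the convexity of $W(T)$ as the main tools. Given a
diagonal operator $\Lambda$ and any sequence of vectors $g_k$, we add $g_k$ to
the $n_k$-th column of $\Lambda$. If the indices $n_k$ grow fast enough, this
perturbation is so small relative to $\Lambda$ that the resulting operator $T$
has the same domain and the same class as $\Lambda$. The adjoint, however, has
the $g_k$ as rows, and so
\[
   \cX(T)=\Big\{u\in\dom\Lambda:\ \sum_k|(u,g_k)|^2<\infty\Big\}.
\]
The seven cases then reduce to four choices of the sequence $(g_k)$. For
example, if $\nu:\dN\to\dN$ takes every value infinitely often, then
\[
   Tu=\sum_{j}j^2u_je_j+\sum_k u_{4^k}\,e_{\nu(k)},\qquad
   \dom T=\Big\{u\in\ell^2:\sum_j j^4|u_j|^2<\infty\Big\},
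\]
is maximal sectorial with compact resolvent and $\cX(T)=\{0\}$.

Two ingredients have known sources. Relatively bounded perturbations that keep
$\dom T$ fixed but move $\dom T^*$ appear with rank one in \cite{GGST} and
\cite[Ex.~3.5]{BMT}, and with finite rank in \cite[Sect.~6]{AT}, where they
give case (III.4). That section is the closest earlier work, and it contains an
abstract counterpart of the formula for $\cX(T)$ above. Repeating each column
infinitely often is the device behind the textbook example of a densely defined
operator whose adjoint has domain $\{0\}$, see \cite[p.~69, Ex.~3]{W}. What we
add is the sparse placement of arbitrary columns, which lets one perturbation
serve all classes and all cases. No result of these works is used in the proof.
The operator families in \cite[Sect.~9, 10]{AT} are not part of Theorem
\ref{main} and are not treated here.

The paper is organized as follows. Section \ref{sec:prelim} recalls the
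definitions. Section \ref{sec:constr} contains the construction and determines
the class of $T$. Cases (1)--(4) are treated in Section \ref{sec:dim} and cases
(5)--(7) in Section \ref{sec:dense}, which completes the proof of Theorem
\ref{main}. In Section \ref{sec:all} we go beyond it and describe all subspaces
of the form $\cX(T)$.

\smallskip
{\bf Notations.}
Throughout, $\dN=\{1,2,\dots\}$ and $\sH$ is as in Theorem \ref{main}, with
scalar product $(\cdot,\cdot)$ linear in the first argument. Subspaces need not
be closed and, as in \cite{AT}, $\codim\cX:=\dim\cX^\perp$. We write $\rho(T)$
for the resolvent set. Given an orthonormal basis $(e_j)_{j\in\dN}$, we put
$u_j:=(u,e_j)$.

\section{Preliminaries}\label{sec:prelim}

In this section we collect the standard facts that we need, see
\cite[Sect.~V.3]{K}.

The numerical range $W(T)=\{(Tu,u):u\in\dom T,\ \|u\|=1\}$ is convex. Hence it
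either equals $\dC$ or lies in a closed half-plane. The operator $T$ is
\emph{accretive} if $\RE z\ge0$ on $W(T)$, and \emph{sectorial} with semi-angle
$\alpha<\pi/2$ if $W(T)$ lies in the sector $|\arg z|\le\alpha$ with vertex
$0$. Such an operator is \emph{maximal} accretive or sectorial, respectively,
if $\rho(T)$ meets the open left half-plane. Since $\rho(T)$ is open,
$0\in\rho(T)$ suffices for this.

If $0\in\rho(S)$, then $\|S\cdot\|$ is equivalent to the graph norm and $S$
maps $\dom S$ onto $\sH$. So, for a subspace $\cX\subset\dom S$,
\begin{equation}\label{core}
   \cX\text{ is a core of }S\iff S\cX\text{ is dense in }\sH .
\end{equation}
When $0\in\rho(T)$, this applies to both $S=T$ and $S=T^*$.

\section{Perturbed diagonal operators of the classes (I), (II), (III)}
\label{sec:constr}

In this section we construct the operator $T$ and compute its adjoint.

Fix an orthonormal basis $(e_j)$ of $\sH$ and weights $a_j\ge1$ which are
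unbounded on each residue class of $j$ modulo $4$; the main example is
$a_j=j$. According to the desired class, set
\[
   \text{(I)}\ \ \lambda_j:=a_j^2,\qquad
   \text{(II)}\ \ \lambda_j:=a_j+(-1)^j\,\I\,a_j^2,\qquad
   \text{(III)}\ \ \lambda_j:=\I^{\,j}a_j^2 .
\]
In each class $a_j^2\le|\lambda_j|\le2a_j^2$. Hence the diagonal operator
$\Lambda u:=\sum_j\lambda_ju_je_j$ satisfies $0\in\rho(\Lambda)$ and
\[
   \dom\Lambda=\dom\Lambda^*=\cD:=\Big\{u\in\sH:\sum_ja_j^4|u_j|^2<\infty\Big\}.
\]

Let $\eps\in(0,1)$ and let $(g_k)_{k\in\dN}$ be an arbitrary sequence in $\sH$.
Since the weights are unbounded on the even integers, we can choose \emph{even}
indices $n_1<n_2<\cdots$ with
\begin{equation}\label{sparse}
   \sum_k\frac{\|g_k\|^2}{a_{n_k}}\le\eps^2 .
\end{equation}
We define
\begin{equation}\label{T}
   T:=\Lambda+F,\qquad Fu:=\sum_ku_{n_k}\,g_k,\qquad \dom T=\dom F:=\cD .
\end{equation}
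The series converges absolutely because, by \eqref{sparse} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{key}
   \|Fu\|\le\sum_k|u_{n_k}|\,\|g_k\|
   \le\eps\Big(\sum_ja_j|u_j|^2\Big)^{1/2},\qquad u\in\cD .
\end{equation}
Note that $Fe_{n_k}=g_k$, and $Fe_j=0$ for all other $j$, in particular for odd
$j$.

\begin{theorem}\label{constr}
The operator $T$ in \eqref{T} is closed and densely defined, and it has the
following properties.
\begin{enumerate}
\item[{\rm i)}] $0\in\rho(T)$, and $T^{-1}$ is compact if and only if
$a_j\to\infty$.
\item[{\rm ii)}] The adjoint is given by
\begin{equation}\label{adj}
   (T^*v)_j=\overline{\lambda_j}\,v_j+(v,Fe_j),\qquad j\in\dN,
\end{equation}
on the set of all $v\in\sH$ for which this sequence is square summable. In
particular,
\begin{equation}\label{X}
   \cX(T)=\Big\{u\in\cD:\ \sum_k|(u,g_k)|^2<\infty\Big\}.
\end{equation}
\item[{\rm iii)}] $T$ belongs to the class for which the $\lambda_j$ were
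chosen. In class {\rm (I)} it has semi-angle $\arcsin\eps$. In class {\rm (II)}
no sector of opening angle less than $\pi$, whatever its vertex, contains
$W(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) By \eqref{key} we have $\|Fu\|\le\eps\|\Lambda u\|$, so $K:=F\Lambda^{-1}$
satisfies $\|K\|\le\eps<1$. Thus $I+K$ is boundedly invertible and
\begin{equation}\label{fact}
   T=(I+K)\Lambda,\qquad T^{-1}=\Lambda^{-1}(I+K)^{-1}.
\end{equation}
Hence $T$ is closed, $0\in\rho(T)$, and $T^{-1}$ is compact exactly when
$\Lambda^{-1}$ is.

ii) Since $K$ is bounded, \eqref{fact} gives $T^*=\Lambda^*(I+K^*)$. Together
with $\overline{\lambda_j}(K^*v)_j=(v,K\Lambda e_j)=(v,Fe_j)$, this proves
\eqref{adj} and the description of $\dom T^*$. For $v\in\cD$ the first terms in
\eqref{adj} are square summable, which yields \eqref{X}.

iii) In classes (I) and (II) we have $\RE\lambda_j\ge a_j\ge1$, so \eqref{key}
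implies
\[
   |(Tu,u)-(\Lambda u,u)|\le\|Fu\|\,\|u\|\le\eps\sum_ja_j|u_j|^2
   \le\eps\RE(\Lambda u,u),\qquad u\in\cD .
\]
Therefore $T$ is accretive, and it is maximal by i). In class (I) the number
$(\Lambda u,u)$ is positive for $u\ne0$, and the same estimate gives
$|\arg(Tu,u)|\le\arcsin\eps$.

For classes (II) and (III), suppose that $W(T)$ lies in a half-plane
$\RE(\zeta z)\le c$ with $|\zeta|=1$. By \eqref{key}, the points
$w_j:=(Te_j,e_j)\in W(T)$ satisfy $|w_j-\lambda_j|\le a_j^{1/2}$. Letting
$a_j\to\infty$ within each residue class modulo $4$, we obtain as limits of
$w_j/a_j^2$ the numbers $\mu=\pm\I$ in class (II) and $\mu=\pm1,\pm\I$ in class
(III). Each of them must satisfy $\RE(\zeta\mu)\le0$. In class (III) this is
impossible, so $W(T)=\dC$. In class (II) it forces $\zeta=\pm1$, whereas a
sector of opening angle less than $\pi$ lies in half-planes of infinitely many
directions.
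\end{proof}

To prove Theorem \ref{main} it remains to choose the vectors $g_k$. In the next
two sections the class is arbitrary, and the weights are either
\begin{equation}\label{weights}
   \text{(a)}\ \ a_j=j\qquad\text{or}\qquad
   \text{(b)}\ \ a_j=\begin{cases}1,&j\in6\dN,\\ j,&j\notin6\dN.\end{cases}
\end{equation}
By Theorem \ref{constr} i), the resolvent is compact for (a) and not compact
for (b).

\section{Operators with prescribed dimension or codimension of
$\dom T\cap\dom T^*$}\label{sec:dim}

In this section we obtain cases (1)--(4) by making $\cX(T)$ a coordinate
subspace of $\cD$. The following proposition holds for all weights admitted in
Section \ref{sec:constr}.

\begin{proposition}\label{coord}
For every $J\subset\dN$ the vectors $g_k$ can be chosen such that
\[
   \cX(T)=\cD_J:=\{u\in\cD:\ u_j=0\text{ for all }j\notin J\}.
\]
\end{proposition}

\begin{proof}
If $J=\dN$, take all $g_k=0$. Otherwise let $(g_k)$ run through the vectors
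$e_j$, $j\notin J$, taking each of them infinitely often. Then the series in
\eqref{X} converges if and only if $u_j=0$ for all $j\notin J$.
\end{proof}

Since $e_j\in\cD_J$ for $j\in J$, the vectors $e_j$, $j\notin J$, form an
orthonormal basis of $\cD_J^\perp$. Thus cases (1), (2), (3), (4) are realized
by
\[
   J=\emptyset,\qquad J=\{1,\dots,n\},\qquad J=6\dN,\qquad
   J=\{n+1,n+2,\dots\},
\]
respectively.

For the weights (b), the subspace $\cD_{6\dN}$ is closed, which gives the
subcase of (3) in Theorem \ref{main}. As observed in \cite[Sect.~4]{AT}, no
operator $S$ with compact resolvent can realize this subcase. Indeed, if
$\cX\subset\dom S$ is closed in $\sH$, then $S|_\cX$ is bounded by the closed
graph theorem. For $z\in\rho(S)$, the inclusion map
$(S-zI)^{-1}(S-zI)|_\cX$ of $\cX$ into $\sH$ is then compact, so
$\dim\cX<\infty$.

\section{Operators for which $\dom T\cap\dom T^*$ is dense}\label{sec:dense}

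In this section we obtain the remaining three cases. Of the weights
\eqref{weights} we only use that $a_j=j$ for odd $j$.

\begin{proposition}\label{dense}
The operator $T$ in \eqref{T} realizes
\begin{enumerate}
\item[{\rm i)}] case {\rm (5)} if $g_k=e_1+e_3+\dots+e_{2k-1}$, $k\in\dN$;
\item[{\rm ii)}] case {\rm (6)} if $g_k=k^3e_{2k-1}$, $k\in\dN$;
\item[{\rm iii)}] case {\rm (7)} if $g_1=e_1$ and $g_k=0$ for $k\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) By \eqref{X}, $\cX(T)$ does not contain $e_1\in\dom T$, but it contains
$e_j$ for even $j$ and $e_1-e_j$ for odd $j$. A vector orthogonal to the latter
two families has vanishing even coordinates and constant odd coordinates, so it
is zero. Hence $\cX(T)$ is dense.

Consider the non-zero vectors
\[
   x:=\sum_{j\text{ odd}}\overline{\lambda_j}^{\,-1}e_j,\qquad
   y:=\sum_{j\text{ odd}}\lambda_j^{-1}e_j ,
\]
which belong to $\sH$ since $|\lambda_j|\ge j^2$ for odd $j$. For $u\in\cX(T)$,
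\eqref{X} shows that $\sum_{j\text{ odd}}u_j=\lim_k(u,g_k)=0$. Using
\eqref{fact}, \eqref{adj} and $Fe_j=0$ for odd $j$, we obtain
\[
   \big(Tu,(I+K^*)^{-1}x\big)=(\Lambda u,x)=\sum_{j\text{ odd}}u_j=0,\qquad
   (T^*u,y)=\sum_{j\text{ odd}}u_j=0 .
\]
By \eqref{core}, $\cX(T)$ is a core of neither $T$ nor $T^*$.

ii) By \eqref{X}, $\cX(T)$ does not contain $\sum_kk^{-3}e_{2k-1}\in\dom T$,
but it contains the linear span $\cE$ of the $e_j$. The subspace
$T\cE=(I+K)\cE$ is dense. Further, \eqref{adj} gives
\[
   T^*e_j=\overline{\lambda_j}\,e_j\quad(j\text{ even}),\qquad
   T^*e_{2k-1}=\overline{\lambda_{2k-1}}\,e_{2k-1}+k^3e_{n_k}.
\]
Since the $n_k$ are even, it follows that $T^*\cE=\cE$. By \eqref{core}, $\cE$
and hence $\cX(T)$ is a core of both $T$ and $T^*$.

iii) Here $F$ is bounded, so $\dom T^*=\cD=\dom T$. Since $Te_1=\lambda_1e_1$
and $T^*e_1=\overline{\lambda_1}e_1+e_{n_1}$, we have $\|T^*e_1\|>\|Te_1\|$, and
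$T$ is not normal.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
All $21$ combinations also occur in a non-separable Hilbert space, where no
operator has compact resolvent. Construct $T$ in a separable closed subspace.
On the orthogonal complement take the identity in cases (3)--(7), and an
orthogonal sum of copies of one operator from case (I.1) in cases (1) and (2).
\end{remark}

\section{The subspaces of the form $\dom T\cap\dom T^*$}\label{sec:all}

In this last section we use general weights to prescribe $\cX(T)$ itself, and
not only its size. This is not needed for Theorem \ref{main}. The reduction to
diagonal form in the proof is a standard device for operator ranges, cf.\
\cite[Thm.~1.1]{FW}.

\begin{theorem}\label{all}
Fix one of the classes {\rm (I)--(III)}. For a subspace $\cX\subset\sH$ the
following are equivalent:
\begin{enumerate}
\item[{\rm i)}] $\cX=\cX(T)$ for an unbounded closed densely defined operator
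$T$ in $\sH$;
\item[{\rm ii)}] $\cX=\cX(T)$ for an unbounded operator $T$ of the given class;
\item[{\rm iii)}] $\cX$ is the range of a bounded operator in $\sH$, and $\cX$
is not a closed subspace of finite codimension.
\end{enumerate}
In {\rm i)} and in {\rm ii)}, $T$ can be chosen with compact resolvent if and
only if $\cX$ is the range of a compact operator.
\end{theorem}

\begin{proof}
Clearly, ii) implies i).

Assume i). The map $u\mapsto(u,Tu,T^*u)$ identifies $\cX$ with a closed
subspace $\mathcal G$ of $\sH^3$. Composing a partial isometry of $\sH$ onto
$\mathcal G$ with the projection onto the first component, we obtain a bounded
operator with range $\cX$. It is compact if $T$ has compact resolvent, because
then $\dom T$ with the graph norm is compactly embedded in $\sH$. If $\cX$ were
closed and of finite codimension, then $\dom T\supset\cX$ would be closed as
well as dense, and $T$ would be bounded. This proves iii).

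Assume iii), say $\cX=\ran B$. By polar decomposition and scaling we may
suppose that $0\le B\le I$. Let $h(0):=0$ and $h(t):=2^{-m}$ for
$2^{-m-1}<t\le2^{-m}$, $m\ge0$. Since $t\le h(t)\le2t$, we have
$\ran h(B)=\cX$. Moreover, $h(B)$ has an orthonormal basis of eigenvectors
$e_j$ with eigenvalues $c_j\in[0,1]$. Put
\[
   J:=\{j:c_j>0\},\qquad a_j:=c_j^{-1/2}\ \ (j\in J),\qquad
   a_j:=j\ \ (j\notin J).
\]
Then $\cX=\cD_J$. The weights are unbounded, for otherwise $\dN\setminus J$
would be finite and $\cD_J$ closed. If $B$ is compact, then $c_j\to0$ and hence
$a_j\to\infty$. After renumbering the pairs $(e_j,a_j)$, the weights are
unbounded on each residue class modulo $4$. Now Proposition \ref{coord} and
Theorem \ref{constr} yield ii), with compact resolvent if $B$ is compact.
\end{proof}

\end{document}
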